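\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{kitai}{Kitai's Criterion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Simple Mixing Composition Operator that Fails Kitai's Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomes and Grosse-Erdmann proved that an invertible dissipative composition operator on $L^p$, $1\leq p<\infty$, can be mixing without satisfying Kitai's Criterion. We give a short, self-contained proof of their theorem. The measure is defined by a single formula, and the verification needs only calculus and the convergence theorems of integration. The conclusion is also stronger: every non-zero function has an unbounded orbit, both under the operator and under its inverse.
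\end{abstract}
\maketitle

\section{Introduction}

One of the oldest tools of linear dynamics goes back to the 1982 thesis of Kitai \cite{kitai}. It derives the mixing of an operator from a large supply of orbits that tend to zero; the books \cite{BM} and \cite{GP} contain many applications. For a bounded operator $T$ on a separable Banach space $\mathcal{X}$, real or complex, we use the following terms:
\begin{itemize}
    \item $T$ is \textit{hypercyclic} if some orbit $\{T^nx:n\geq 0\}$ is dense;
    \item $T$ is \textit{mixing} if, whenever $U$ and $V$ are non-empty and open, $T^n(U)$ meets $V$ for all large $n$.
\end{itemize}
An operator \textit{satisfies Kitai's Criterion} when the following result applies to it (see \cite[Theorem~3.4]{GP}).

\begin{kitai}
The operator $T$ is mixing provided that
\begin{enumerate}
    \item[\emph{(i)}] $T^nx\to 0$ for all $x$ in a dense subset of $\mathcal{X}$, and
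    \item[\emph{(ii)}] some dense set $\mathcal{Y}_0\subseteq\mathcal{X}$ has a self-map $S$ with $TSy=y$ and $S^ny\to 0$ for all $y\in\mathcal{Y}_0$.
\end{enumerate}
\end{kitai}

Answering a question of Shapiro, Grivaux \cite{grivaux} showed that these conditions are not necessary for mixing. She even obtained mixing operators with no non-zero orbit tending to zero. Menet and Papathanasiou \cite{MP} later compared several versions of the criterion by means of shifts with operator weights.

Our subject is the same question for composition operators $T_f\varphi=\varphi\circ f$ on $L^p(X)=L^p(X,\mathcal{B},\mu)$, for which mixing was characterized by Bayart, Darji and Pires \cite{BDP}. As in \cite{GG}, an \textit{invertible measurable system} $(X,\mathcal{B},\mu,f)$ consists of a $\sigma$-finite measure space and a bimeasurable bijection $f$ of $X$ such that $f$ and $f^{-1}$ preserve null sets; both $T_f$ and $T_{f^{-1}}$ are required to act on $L^p(X)$. The system is \textit{dissipative} if, for some $W\in\mathcal{B}$, the sets $f^m(W)$, $m\in\mathbb{Z}$, partition $X$.

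The main result of Gomes and Grosse-Erdmann \cite[Theorem~3.5]{GG} provides an invertible dissipative system for which $T_f$ is mixing on every $L^p(X)$, $1\leq p<\infty$, but fails Kitai's Criterion. Their map shifts a sequence of copies of an interval. At the $n$-th stage of the construction they insert $4n\cdot 2^n$ copies, along which the density is raised and lowered on each dyadic subinterval in turn. They then appeal to two characterizations by runaway conditions, one for mixing and one for Kitai's Criterion \cite[Theorems~2.12 and~3.4]{GG}. The mixing condition is checked on one copy, carried over to finitely many copies, and extended to all sets of finite measure by a diagonal argument. Their framework has since been developed in \cite{BM26} and \cite{CJ}, but we know of no other proof of the theorem.

We keep from \cite{GG} the shift on copies of an interval, and the idea of a tall, narrow peak of density that crosses the interval again and again, as in the classical typewriter sequence. What we change is that the peak slides continuously. On the $m$-th copy of $[0,\pi]$ we take the density
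\[
r^2e^{-r|\sin(t+\log r)|},\qquad r=|m|+1.
\]
No stages are needed, since a bound on one derivative makes $T_f$ and its inverse continuous. Nor do we use either characterization. Mixing follows from one inequality, and the failure of Kitai's Criterion from integrating a divergent series term by term.

These two arguments occupy Section~\ref{sec: composition}. In Section~\ref{sec: kitai} we apply them to the density above and obtain the theorem.

\section{Composition Operators}\label{sec: composition}

From now on, let
\[
X=\mathbb{Z}\times[0,\pi],\qquad f(m,t)=(m+1,t).
\]
We write $\mathcal{B}$ for the Borel $\sigma$-algebra of $X$ and $\lambda$ for the product of counting measure and Lebesgue measure. Given a continuous function $w:X\to(0,\infty)$, put $d\mu=w\,d\lambda$. The measure $\mu$ is $\sigma$-finite and has the same null sets as the $f$-invariant measure $\lambda$. The sets $f^m(W)$, $m\in\mathbb{Z}$, with $W=\{0\}\times[0,\pi]$, partition $X$.

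We will ask three things of $w$:
\begin{enumerate}
    \item[(W1)] There is $C>0$ such that $w(m\pm1,t)\leq Cw(m,t)$ for all $(m,t)\in X$;
    \item[(W2)] $\int_0^\pi\min\{1,w(m,t)\}\,dt\to 0$ as $|m|\to\infty$;
    \item[(W3)] There is $c>0$ such that, for each $t$, the inequality $w(m,t)\geq cm^2$ holds for infinitely many positive and infinitely many negative $m$.
\end{enumerate}

Fix $1\leq p<\infty$, let $\|\cdot\|$ be the norm of $L^p(X)=L^p(X,\mathcal{B},\mu)$, and set $w_n(m,t)=w(m-n,t)$. By the invariance of $\lambda$, every measurable function $\varphi$ satisfies
\begin{equation}\label{eq: norm}
\|T_f^n\varphi\|^p=\int_X|\varphi|^p\,w_n\,d\lambda,\qquad n\in\mathbb{Z}.
\end{equation}
Taking $n=\pm1$, we see that under (W1) both $T_f$ and $T_f^{-1}$ are bounded on $L^p(X)$. Thus $(X,\mathcal{B},\mu,f)$ is then an invertible dissipative system.

The first lemma uses the familiar device of cutting off a small set that depends on $n$; compare \cite{kalmes} and \cite{BDP}. Its last step is the one in the usual proof of Kitai's Criterion.

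\begin{lemma}\label{lem: mixing}
If $w$ satisfies \emph{(W1)} and \emph{(W2)}, then $T_f$ is mixing on $L^p(X)$.
\end{lemma}

\begin{proof}
Given non-empty open sets $U,V\subseteq L^p(X)$, choose bounded functions $\varphi\in U$ and $\psi\in V$ that vanish outside some set $K=\{-N,\ldots,N\}\times[0,\pi]$. Since $w$ is bounded on $K$, there is a constant $M$ with $|\varphi|^p(1+w)\leq M$. For $n\in\mathbb{Z}$, let
\[
B_n=\{x\in K:w_n(x)\leq 1\},\qquad \varphi_n=\varphi\chi_{B_n},\qquad \psi_n=\psi\chi_{B_n}.
\]
By \eqref{eq: norm},
\[
\|\varphi-\varphi_n\|^p+\|T_f^n\varphi_n\|^p
=\int_{K\setminus B_n}|\varphi|^p\,w\,d\lambda+\int_{B_n}|\varphi|^p\,w_n\,d\lambda
\leq M\int_K\min\{1,w_n\}\,d\lambda.
\]
The last integral is a sum of $2N+1$ integrals as in (W2), so it tends to $0$ as $|n|\to\infty$. The same argument applies to $\psi$. Hence, as $n\to+\infty$,
\[
u_n:=\varphi_n+T_f^{-n}\psi_{-n}\to\varphi
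\qquad\text{and}\qquad
T_f^nu_n=T_f^n\varphi_n+\psi_{-n}\to\psi.
\]
For all large $n$ we therefore have $u_n\in U$ and $T_f^nu_n\in V$.
\end{proof}

\begin{lemma}\label{lem: unbounded}
If $w$ satisfies \emph{(W1)} and \emph{(W3)}, then $(T_f^n\varphi)_{n\geq1}$ and $(T_f^{-n}\varphi)_{n\geq1}$ are unbounded for every non-zero $\varphi\in L^p(X)$.
\end{lemma}

\begin{proof}
Let $(m,t)\in X$. By (W3), $w_n(m,t)\geq c(m-n)^2$ for infinitely many $n\geq1$, so $n^{-2}w_n(m,t)$ does not tend to $0$. Thus $\sum_{n\geq1}n^{-2}w_n=\infty$ at every point of $X$. For $\varphi\neq0$, \eqref{eq: norm} and monotone convergence give
\[
\sum_{n=1}^\infty\frac{\|T_f^n\varphi\|^p}{n^2}=\int_X|\varphi|^p\sum_{n=1}^\infty\frac{w_n}{n^2}\,d\lambda=\infty,
\]
which is impossible for a bounded orbit. For $T_f^{-1}$, replace $w_n$ by $w_{-n}$.
\end{proof}

\section{Kitai's Criterion}\label{sec: kitai}

It remains to check the three conditions for our density. This yields \cite[Theorem~3.5]{GG}, with assertion (b) below as an addition.

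\begin{theorem}\label{th: main}
There is an invertible dissipative system $(X,\mathcal{B},\mu,f)$ with the following properties for every $1\leq p<\infty$:
\begin{enumerate}
    \item[\emph{(a)}] $T_f$ is an invertible mixing operator on $L^p(X)$;
    \item[\emph{(b)}] every non-zero $\varphi\in L^p(X)$ has an unbounded orbit under $T_f$ and under $T_f^{-1}$.
\end{enumerate}
In particular, $T_f$ fails Kitai's Criterion.
\end{theorem}

\begin{proof}
For $t\in[0,\pi]$ and real $r\geq1$, let $h_t(r)=r\sin(t+\log r)$. Then
\begin{equation}\label{eq: derivative}
|h_t'(r)|=|\sin(t+\log r)+\cos(t+\log r)|\leq2.
\end{equation}
We take the system of Section~\ref{sec: composition} with
\[
w(m,t)=r^2e^{-|h_t(r)|},\qquad\text{where } r=|m|+1.
\]

When $m$ changes by $1$, so does $r$. Then $r^2$ is multiplied by at most $4$, and $|h_t(r)|$ changes by at most $2$, by \eqref{eq: derivative}. Hence (W1) holds with $C=4e^2$.

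Next, since $|\sin|$ has period $\pi$,
\[
\int_0^\pi\min\{1,w(m,t)\}\,dt=\int_0^\pi\min\{1,r^2e^{-r\sin t}\}\,dt.
\]
This tends to $0$ as $r\to\infty$ by dominated convergence, which is (W2).

Finally, fix $t$. The function $h_t$ vanishes at the points $r_k=e^{k\pi-t}$, $k\geq1$, which tend to infinity. If $m=\pm\lfloor r_k\rfloor$, then $|r-r_k|\leq1$, so that $|h_t(r)|\leq2$ by \eqref{eq: derivative}. Hence $w(m,t)\geq e^{-2}m^2$ for all these $m$, which is (W3).

Lemmas~\ref{lem: mixing} and~\ref{lem: unbounded} now give (a) and (b). By (b), $T_f^n\varphi\to0$ only for $\varphi=0$, so condition (i) of Kitai's Criterion fails.
\end{proof}

The other properties that Gomes and Grosse-Erdmann establish for their example can be read off as well.

\begin{remark}
(a) By Theorem~\ref{th: main}(b), $T_f$ has no non-zero periodic point, so it is not chaotic. Moreover, neither $T_f$ nor $T_f^{-1}$ satisfies any version of Kitai's Criterion that includes condition (i). This recovers \cite[Remark~3.6]{GG}, where orbits tending to zero are excluded in one time direction only.

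(b) In \cite[Proposition~6.1]{GG} the example serves to show that $T_f$ can be mixing while the associated weighted shift is not. This is the operator on $\ell^p(\mathbb{Z})$ given by
\[
B_v(x_k)_k=(v_{k+1}x_{k+1})_k,\qquad v_k=(a_{k-1}/a_k)^{1/p},\qquad a_k=\mu(f^k(W)).
\]
For our system, $B_v$ is bounded by (W1). With $r=|k|+1$ we have
\[
a_k=\int_0^\pi r^2e^{-r\sin t}\,dt\geq\int_0^{1/r}r^2e^{-1}\,dt=\frac{|k|+1}{e}.
\]
If $x_j\neq0$, it follows that $\|B_v^nx\|^p\geq|x_j|^p\,a_{j-n}/a_j\to\infty$. Thus $B_v$ is not even hypercyclic.
\end{remark}

\end{document}
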